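# A short proof of the Freixas–Wentworth theorems on connections on Deligne pairings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freixas i Montplet and Wentworth proved that a flat relative connection on a rigidified line bundle over a family of curves has a unique rigidified extension satisfying Weil reciprocity, and hence induces connections on Deligne pairings. We write this extension as a Chern connection plus an explicit 1-form. Reciprocity then follows from Green's identity and Abel's theorem, and uniqueness follows from a maximum principle on a single fibre. We also deduce their theorem on intersection connections.

## 1. The theorems

Let $\pi:X\to S$ be a proper holomorphic submersion of connected complex manifolds, whose fibres $X_s$ are connected curves of genus $g$. This includes the smooth quasi-projective families of [FW]. Line bundles are holomorphic, and $\deg$ denotes the degree on a fibre.

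Connections are smooth. A connection is *compatible* if its $(0,1)$-part is $\bar\partial$. A *flat relative connection* $\nabla_{X/S}$ on $L$ is a smooth family of flat compatible connections on the bundles $L|_{X_s}$; its existence forces $\deg L=0$. It is *unitary* if it is the restriction of a Chern connection to the fibres.

A meromorphic section or function on $X_U=\pi^{-1}(U)$ is *good* if, locally on $U$, its divisor is $D=\sum n_ip_i$ for holomorphic sections $p_i$ of $\pi$. This holds whenever the components of $D$ are finite étale over $U$. For a form $\alpha$ and a nowhere vanishing function $f$ defined near $D$, put
$$\operatorname{tr}_D\alpha=\sum n_i\,p_i^*\alpha,\qquad N_D(f)=\prod (p_i^*f)^{n_i}.$$
The trace commutes with $d$ and $\partial$, and is linear over forms on $S$. Also $d\log N_D(f)=\operatorname{tr}_D(df/f)$.

The Deligne pairing $\langle L,M\rangle$ of [D] is a line bundle on $S$. Good sections $\ell,m$ with disjoint divisors give local frames $\langle\ell,m\rangle$, related by
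$$\langle f\ell,m\rangle=N_{\operatorname{div}m}(f)\langle\ell,m\rangle,\qquad \langle\ell,fm\rangle=N_{\operatorname{div}\ell}(f)\langle\ell,m\rangle. \tag{1}$$
Hermitian metrics on $L$ and $M$ induce Deligne's metric
$$\log\|\langle\ell,m\rangle\|^2=\operatorname{tr}_{\operatorname{div}m}\log\|\ell\|^2+\pi_*\big(\log\|m\|^2\,c_1(L,\|\cdot\|)\big). \tag{2}$$

A connection $\nabla$ on $L$ satisfies *Weil reciprocity* if, for all good $f$ and $\ell$ with disjoint divisors,
$$\operatorname{tr}_{\operatorname{div}f}\frac{\nabla\ell}{\ell}=\operatorname{tr}_{\operatorname{div}\ell}\frac{df}{f}. \tag{WR}$$
*Functorial* means compatible with isomorphisms, tensor products and base change.

**Theorem 1** ([FW, Theorem 1.1]). *Let $\sigma$ be a section of $\pi$, let $e$ be a holomorphic frame of $\sigma^*L$, and let $\nabla_{X/S}$ be a flat relative connection on $L$.*

1. *There is a unique compatible connection $\nabla$ on $L$ that extends $\nabla_{X/S}$, satisfies (WR) after every base change, and has $(\sigma^*\nabla)e=0$.*
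2. *For every line bundle $M$, of any degree, there is a unique connection $\nabla^{tr}$ on $\langle L,M\rangle$ with*
$$\frac{\nabla^{tr}\langle\ell,m\rangle}{\langle\ell,m\rangle}=\operatorname{tr}_{\operatorname{div}m}\frac{\nabla\ell}{\ell}. \tag{3}$$
*It is compatible and functorial.*
3. *If $\nabla_{X/S}$ comes from a metric on $L$, normalized by $\|e\|=1$, then $\nabla^{tr}$ is the Chern connection of Deligne's metric, for every metric on $M$. When $\deg M=0$ the normalization is unnecessary.*

The normalization is the convention of [FW, Example 2.5]. It cannot be dropped when $\deg M\ne0$; see §4.4.

Write $\nabla_{X/S}=d+A_s$ in a smooth trivialization of $L$ over $X_U$, with $U$ small. The class $\nu_L(s)=[A_s]\in H^1(X_s,\mathbb C)$ is well defined modulo $H^1(X_s,2\pi i\mathbb Z)$. Its Gauss–Manin derivative $\nabla_{GM}\nu_L$ is therefore a well-defined 1-form on $S$ with values in the first cohomology of the fibres.

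**Theorem 2** ([FW, Theorem 1.2]). *Let $L$ and $M$ both carry flat relative connections. No section is assumed. These data determine a compatible connection $\nabla^{int}$ on $\langle L,M\rangle$ with the following properties.*

1. *It is functorial, and symmetric in $L$ and $M$.*
2. *Its curvature is $\frac1{2\pi i}\pi_*(\nabla_{GM}\nu_L\cup\nabla_{GM}\nu_M)$, where classes are cupped and forms on $S$ are wedged.*
3. *It equals $\nabla^{tr}$ if the relative connection on $M$ is unitary.*
4. *It is the Chern connection of Deligne's metric if both relative connections are unitary.*

*Moreover, properties 2 and 4 characterize $\nabla^{int}$ among local rules assigning compatible connections to pairs of flat relative connections.*

Here *local* means that two pairs agreeing over an analytic open subset of $S$ are assigned the same connection there.

## 2. Previous proofs, and what is new

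The existence proof in [FW, §4.1] differentiates the classifying map $\nu_L$ and integrates harmonic representatives of $\nabla_{GM}\nu_L$ on the relative universal cover. Separate arguments then show that the result descends, recovers the Chern connection in the unitary case, and is compatible. Reciprocity comes from two period relations on a fundamental polygon, used in families. The uniqueness proof [FW, §4.2] changes base to the relative Jacobian and uses universal divisors to build a continuous homomorphism on each of its fibres.

Eriksson, Freixas i Montplet and Wentworth [EFW] later constructed canonical extensions and intersection connections in every rank. They use intersection bundles, Chern–Simons transgression, and a construction modelled on deformations of harmonic maps. They recover the rank one intersection connection [EFW, Proposition 7.4]. These are the only treatments I know.

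The new points here are the following.

- **Existence is one formula**, namely (6). Compatibility and the unitary case can be read off from it. Reciprocity reduces to the fact that a continuous integer-valued function is locally constant. The proof of Theorem 1 uses no moduli space, Gauss–Manin connection, transgression or curvature computation.
- **Uniqueness is a maximum principle on one curve.** It also gives a stronger statement: no base change is needed, and (WR) need only be tested on ratios of sections of $\mathcal O((2g+1)\sigma)$.
- **Theorem 2 follows from one lemma.** Its final sentence strengthens the uniqueness proved in [FW], which is independence of auxiliary choices.

Several ingredients are borrowed. Formula (3), reciprocity for Chern connections and the diagonal argument in §4.3 are from [FW]. The real coordinates $a,b$ below are the classical Betti coordinates (see [ACZ]). The form $\vartheta$ occurs as a factor of Mok's Betti form in [DGH, §2.2]. The use of harmonicity in §5, and the correction of a known connection by a fibre integral, are in the spirit of [FW] and [EFW].

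## 3. Classical facts

Theorem 1 needs only the following textbook material.

**(A) Flat metrics.** A line bundle of degree zero has a smooth metric that is flat on the fibres, unique up to a positive function on $S$. To obtain it, start from any metric and solve Poisson's equation on each fibre with mean value zero. The solution is smooth in $s$ because the kernel of the Laplacian has constant dimension [K, §7.1].

For two such metrized bundles and good sections with disjoint divisors, Green's identity gives
$$\operatorname{tr}_{\operatorname{div}m}\log\|\ell\|^2=\operatorname{tr}_{\operatorname{div}\ell}\log\|m\|^2. \tag{4}$$
Indeed, on a fibre $u=\log\|\ell\|^2$ and $u'=\log\|m\|^2$ are harmonic off the divisors. Apply Stokes' theorem to the closed form $u\,{*du'}-u'\,{*du}$ outside small discs around the divisors.

**(B) Abelian integrals** [GH, Chapter 2, §2]. Over a small ball $U\subset S$, fix a locally constant symplectic basis of $H_1(X_s,\mathbb Z)$. Let $\omega=(\omega_1,\dots,\omega_g)^T$ be the normalized holomorphic differentials on the fibres. Their period matrix is $(I,\tau)$, with $\operatorname{Im}\tau$ invertible. Put
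$$z(x)=\int_{\sigma(s)}^x\omega\qquad(x\in X_s).$$
This is defined modulo $\mathbb Z^g+\tau(s)\mathbb Z^g$.

The matrix $\tau$ and the local branches of $z$ are holomorphic on $U$ and $X_U$ respectively. This holds because the spaces $H^0(X_s,\Omega^1)$ form a holomorphic bundle (Grauert; [BHPV, I.8]), and holomorphic relative forms have holomorphic fibrewise primitives in coordinate boxes.

The easy half of Abel's theorem says that
$$\sum n_iz(x_i)\in\mathbb Z^g+\tau(s)\mathbb Z^g\quad\text{whenever }\sum n_ix_i\text{ is a principal divisor on }X_s .$$

**(C) Linear systems** [H, II.8, III.12, IV.1, IV.3], [BHPV, I.8]. By Riemann's inequality, every divisor of degree at least $g$ on $X_s$ is linearly equivalent to an effective one.

If $B$ is a line bundle with $\deg B\ge2g+1$, then $B|_{X_s}$ is very ample and has $H^1=0$. By Bertini's theorem, the reduced divisors avoiding a given finite set are dense in its linear system. By cohomology and base change, each of its sections extends to $X_U$ for some neighbourhood $U$ of $s$. If the section has simple zeros, the extension has étale divisor after shrinking $U$.

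Locally on $S$, any line bundle is a quotient $B\otimes B'^{-1}$ of two such bundles. It therefore has, near $s$, a good section whose divisor avoids any given finite subset of $X_s$. For algebraic data with a section $\sigma$, these neighbourhoods can be taken Zariski open and these sections rational.

## 4. Proof of Theorem 1

### 4.1. Uniqueness

**Proposition.** *Two connections on $L$ that satisfy (WR), agree on the fibres and have the same pull-back by $\sigma$ are equal.*

*Proof.* Their difference is a 1-form $\beta$ that vanishes on the fibres. Fix $s\in S$ and a real tangent vector $v\in T_sS$. For $x\in X_s$ put $\varphi(x)=\beta(\tilde v)$, where $\tilde v\in T_xX$ is any lift of $v$. This is a well-defined continuous function on $X_s$ with $\varphi(\sigma(s))=0$. It suffices to show that $\varphi$ is constant. Extend $\varphi$ additively to divisors, so that $(\operatorname{tr}_D\beta)(v)=\varphi(D|_{X_s})$.

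We first show that $\varphi$ is constant on the linear system $P=|(2g+1)\sigma(s)|$. Let $D,D'\in P$ be reduced and disjoint. By (C), extend the sections defining them to nearby fibres, and let $f$ be the ratio of the extensions. Choose a good $\ell$ whose divisor avoids $D$, $D'$ and $\sigma(s)$. Subtracting the two instances of (WR) gives $\operatorname{tr}_{\operatorname{div}f}\beta=0$ near $s$, so $\varphi(D)=\varphi(D')$. Such pairs are dense in $P\times P$, and the zeros of a section vary continuously. Hence $\varphi$ is constant on $P$.

Now let $\psi$ be the real or imaginary part of $\varphi$. Let $p\in X_s$ be a point where $\psi$ is maximal, and let $q\in X_s$ be any point. Riemann's inequality gives effective divisors $E,E'$ of degree $g$ with
$$(g+1)p\sim q+E,\qquad (g+1)p+E'\sim(2g+1)\sigma(s).$$
Both $(g+1)p+E'$ and $q+E+E'$ lie in $P$. Therefore
$$(g+1)\psi(p)=\psi(q)+\psi(E)\le\psi(q)+g\,\psi(p).$$
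Thus $\psi(q)\ge\psi(p)$, and $\psi$ is constant. ∎

For algebraic data, this proof uses only rational $f$ and $\ell$ with étale divisors, with $\operatorname{div}\ell$ avoiding $\sigma$. So it applies verbatim to the version of (WR) in [FW, Definition 3.1].

### 4.2. Existence

By the Proposition, solutions over open subsets of $S$ agree on overlaps. We may therefore work over a ball $U$ as in (B).

Let $h$ be the fibrewise flat metric on $L$ with $\|e\|=1$. Its Chern connection is given by $\nabla^h\ell/\ell=\partial\log\|\ell\|^2$, and $(\sigma^*\nabla^h)e=0$. Take $m=f$ in (4), viewed as a section of the trivial metrized bundle, and apply $\partial$. This shows that $\nabla^h$ satisfies (WR).

On each fibre, $\nabla_{X/S}-\nabla^h$ is a closed $(1,0)$-form, hence a holomorphic differential. So it equals $t^T\omega$ for a smooth function $t:U\to\mathbb C^g$, given by its first $g$ periods. It remains to extend $\omega$ to the total space.

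Write $z=a+\tau b$ with $a,b\in\mathbb R^g$. The functions $a,b$ are smooth and defined modulo $\mathbb Z^g$, so $da$ and $db$ are single-valued on $X_U$. Define
$$\vartheta=da+\tau\,db=dz-(d\tau)\,b, \tag{5}$$
$$\boxed{\ \nabla=\nabla^h+t^T\vartheta.\ } \tag{6}$$

The second expression in (5) shows that $\vartheta$ has type $(1,0)$ and restricts to $\omega$ on the fibres. Hence $\nabla$ is compatible and extends $\nabla_{X/S}$. A branch of $z$ vanishes along $\sigma$, so $\sigma^*\vartheta=0$ and $(\sigma^*\nabla)e=0$.

Let $f$ be good, with $\operatorname{div}f=\sum n_ip_i$. Choose a branch of $z$ near each $p_i$. By Abel's theorem, the continuous functions $\sum n_i\,a\circ p_i$ and $\sum n_i\,b\circ p_i$ take values in $\mathbb Z^g$, so they are locally constant. The first expression in (5) gives
$$\operatorname{tr}_{\operatorname{div}f}\vartheta=d\Big(\sum n_i\,a\circ p_i\Big)+\tau\,d\Big(\sum n_i\,b\circ p_i\Big)=0 .$$
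Since $t$ is a function on the base, $\nabla$ inherits (WR) from $\nabla^h$.

Under a base change, $h,\omega,\tau,z,t$ pull back to the corresponding objects of the new family. The pull-back of $\nabla$ is thus again given by (6), and so satisfies (WR). This proves part 1.

### 4.3. The trace connection

We check that (3) respects the relations (1). Replacing $\ell$ by $f\ell$ adds
$$\operatorname{tr}_{\operatorname{div}m}(df/f)=d\log N_{\operatorname{div}m}(f)$$
to the right side of (3). Replacing $m$ by $fm$ adds $\operatorname{tr}_{\operatorname{div}f}(\nabla\ell/\ell)$, which equals $d\log N_{\operatorname{div}\ell}(f)$ by (WR).

Near a point $s$, any two frames $\langle\ell,m\rangle$ and $\langle\ell',m'\rangle$ are linked by three such moves. Indeed, by (C) choose $m''$ with divisor avoiding those of $\ell$ and $\ell'$, and pass through $\langle\ell,m''\rangle$ and $\langle\ell',m''\rangle$. So (3) defines a unique connection. It is compatible because the right side has type $(1,0)$.

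The conditions in part 1 are preserved by isomorphisms, tensor products and base change. By uniqueness, $\nabla$ is functorial. The right side of (3) is additive in $\ell$ and in $m$, and commutes with pull-back. Hence $\nabla^{tr}$ is functorial, which proves part 2.

*Functoriality forces formula (3).* Suppose we are given connections on $\langle L_T,M\rangle$ for all base changes $T\to S$ and all $M$, functorial in $(T,M)$. An $S$-morphism $p:T\to X$ is a section of $X_T\to T$, and $\langle L_T,\mathcal O(p)\rangle=p^*L$ via $\langle\ell,1\rangle\mapsto p^*\ell$. Taking $p=\mathrm{id}_X$ gives a connection $\nabla'$ on $L$. By base change, a general $p$ gives $p^*\nabla'$.

A good section $m$ identifies $M$ locally (étale locally, for algebraic data) with $\bigotimes\mathcal O(p_i)^{n_i}$. So the given connections obey (3) with $\nabla'$ in place of $\nabla$, and (1) shows that $\nabla'$ satisfies (WR). By the Proposition, $\nabla^{tr}$ is the only such family for which $\nabla'$ extends $\nabla_{X/S}$ and $(\sigma^*\nabla')e=0$.

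### 4.4. The unitary case

If $\nabla_{X/S}$ is unitary, then $t=0$ and $\nabla=\nabla^h$. The last term of (2) vanishes because $h$ is flat on the fibres. Applying $\partial$ to (2) now gives exactly (3), whatever the metric on $M$.

Multiplying $h$ by a positive function $\rho$ on $S$ leaves $\nabla_{X/S}$ unchanged and multiplies Deligne's metric by $\rho^{\deg M}$. So the normalization is irrelevant when $\deg M=0$, and is needed otherwise. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1. Definition

Work locally on $S$, and choose a section $\sigma$ and frames of $\sigma^*L$ and $\sigma^*M$. Write (6) as $\nabla^L=\nabla^h+\theta_L$. Let $R_L$ be the curvature of $\nabla^h$, and let $F_L=R_L+d\theta_L$ be that of $\nabla^L$. Use the same notation for $M$. All these 2-forms vanish on the fibres.

Let $F$ be a 2-form vanishing on the fibres and let $v\in T_sS\otimes\mathbb C$. The 1-form $F^v=(\iota_{\tilde v}F)|_{X_s}$ does not depend on the lift $\tilde v$. If $G$ is another such 2-form and $\alpha$ is a 1-form, contraction gives
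$$\pi_*(\alpha\wedge F)(v)=-\int_{X_s}\alpha\wedge F^v, \tag{7}$$
$$\pi_*(F\wedge G)(v,w)=-\int_{X_s}\big(F^v\wedge G^w-F^w\wedge G^v\big). \tag{8}$$

Trivialize the family and $L$ smoothly over a small ball, and write $\nabla^L=d+A$. Cartan's formula for the product lift $\tilde v$ gives $F_L^v=v(A_s)-d(A(\tilde v))$ on $X_s$. Hence
$$F_L^v\text{ is closed, with class }(\nabla_{GM}\nu_L)(v). \tag{9}$$
The same argument, applied to $\nabla^h$, shows that $R_L^v$ is closed.

Define
$$\nabla^{int}=\nabla^{tr}+\frac{i}{2\pi}\,\pi_*(\theta_M\wedge F_L). \tag{10}$$
The integrand has types $(3,0)$ and $(2,1)$. So the added form has type $(1,0)$, and $\nabla^{int}$ is compatible.

Both terms of (10) are independent of the choices. Given another pair $(\sigma',e')$, put $\gamma=(\sigma'^*\nabla^L)e'/e'$. Since $\operatorname{tr}_D\pi^*\gamma=(\deg D)\gamma$, the connection $\nabla^L-\pi^*\gamma$ satisfies (WR). By the Proposition it is the extension attached to $(\sigma',e')$. This change does not affect $\nabla^{tr}$, because $\deg M=0$, and it does not affect $F_L^v$. The restriction of $\theta_M$ to the fibres is independent of choices by (A). So (7) shows that the second term is unchanged too.

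Thus $\nabla^{tr}$ and $\nabla^{int}$ are defined on all of $S$. The forms $\theta_M$ and $F_L$ are additive in the bundle and commute with base change, so $\nabla^{int}$ is functorial. If the relative connection on $M$ is unitary, then $\theta_M=0$. This gives property 3, and Theorem 1 then gives property 4.

### 5.2. A lemma

**Lemma.** *For a good section $m$ of $M$, and for $\beta=\theta_L$ or $\beta=F_L$,*
$$\operatorname{tr}_{\operatorname{div}m}\beta=\frac{i}{2\pi}\,\pi_*(R_M\wedge\beta).$$

*Proof.* We first show that $R_L^v$ and $(d\theta_L)^v$ are harmonic, that is, sums of a holomorphic and an antiholomorphic form. By linearity we may take $v$ of pure type. Since $R_L$ has type $(1,1)$, the closed form $R_L^v$ then has pure type, so it is harmonic. Next, $\theta_L=t^Tda+t^T\tau\,db$ has coefficients coming from $S$. So $(d\theta_L)^v$ is a constant linear combination of the $da_j$ and $db_j$ on $X_s$, hence of the $\omega_j$ and $\bar\omega_j$.

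Put $\mu=\partial\log\|m\|^2$. This form is locally integrable on $X$ and on each fibre. We claim that $\int_{X_s}\mu\wedge\eta=0$ for every harmonic $\eta$. If $\eta$ is holomorphic, the integrand vanishes by type. If $\eta$ is antiholomorphic, the integrand is $d(\log\|m\|^2\,\eta)$. Stokes' theorem then applies, with boundary terms $O(\varepsilon|\log\varepsilon|)$ on circles of radius $\varepsilon$ around the divisor.

By (7), it follows that
$$\pi_*(\mu\wedge d\theta_L)=0,\qquad \pi_*(\mu\wedge F_L)=0. \tag{11}$$
Also $\pi_*(\mu\wedge\theta_L)=0$ by type, and $dF_L=0$. So for both choices of $\beta$ we have $\pi_*(\mu\wedge\beta)=0$ and $\pi_*(\mu\wedge d\beta)=0$.

The Poincaré–Lelong formula [GH, Chapter 3, §2] says that $d\mu=R_M+2\pi i\,\delta_{\operatorname{div}m}$ as currents. Since $\pi_*$ commutes with $d$,
$$0=d\,\pi_*(\mu\wedge\beta)+\pi_*(\mu\wedge d\beta)=\pi_*(R_M\wedge\beta)+2\pi i\operatorname{tr}_{\operatorname{div}m}\beta .$$
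This is the assertion. ∎

The definition of $\nabla^{int}$ in [FW] is (10) with $\nabla^Mm/m=\mu+\theta_M$ in place of $\theta_M$. By (11), the two definitions agree.

### 5.3. Symmetry and curvature

By the Lemma for $\beta=\theta_L$, the connection form of $\nabla^{int}$ in the frame $\langle\ell,m\rangle$ is
$$\partial\operatorname{tr}_{\operatorname{div}m}\log\|\ell\|^2+\frac{i}{2\pi}\,\pi_*\big(\theta_L\wedge R_M+\theta_M\wedge R_L+\theta_M\wedge d\theta_L\big).$$
The first term is symmetric by (4). The second is symmetric because
$$\pi_*(\theta_M\wedge d\theta_L-\theta_L\wedge d\theta_M)=d\,\pi_*(\theta_L\wedge\theta_M)=0,$$
the form $\theta_L\wedge\theta_M$ having type $(2,0)$. This completes property 1.

By (3), (10) and the Lemma for $\beta=F_L$, the curvature of $\nabla^{int}$ is
$$\operatorname{tr}_{\operatorname{div}m}F_L+\frac{i}{2\pi}\pi_*(d\theta_M\wedge F_L)=\frac{i}{2\pi}\pi_*(F_L\wedge F_M).$$
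By (8) and (9), this equals $\frac1{2\pi i}\pi_*(\nabla_{GM}\nu_L\cup\nabla_{GM}\nu_M)$. This is property 2.

### 5.4. Uniqueness

We may assume $\dim S>0$. Consider another local rule with properties 2 and 4. For any pair of flat relative connections, it differs from $\nabla^{int}$ by a $(1,0)$-form on $S$. This form is closed by property 2, hence holomorphic.

Fix a pair and a point $s$. Choose $\rho\in C^\infty(S)$ equal to $1$ near $s$ and to $0$ on some nonempty open set $V$. Replace each relative connection $\nabla_{X/S}$ by
$$\rho\,\nabla_{X/S}+(1-\rho)\,\nabla^u_{X/S},$$
where $\nabla^u_{X/S}$ is the unitary flat relative connection given by (A). The result is flat because $\rho$ is constant on the fibres.

For the new pair, the holomorphic difference vanishes on $V$, by locality and property 4. It therefore vanishes on the connected manifold $S$. By locality, the difference for the original pair vanishes near $s$. This completes the proof of Theorem 2. ∎

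## References

- [ACZ] Y. André, P. Corvaja, U. Zannier, *The Betti map associated to a section of an abelian scheme* (with an appendix by Z. Gao), arXiv:1802.03204.
- [BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.
- [D] P. Deligne, *Le déterminant de la cohomologie*, Contemp. Math. 67 (1987), 93–177.
- [DGH] V. Dimitrov, Z. Gao, P. Habegger, *Uniformity in Mordell–Lang for curves*, arXiv:2001.10276.
- [EFW] D. Eriksson, G. Freixas i Montplet, R. A. Wentworth, *Complex Chern–Simons bundles in the relative setting*, arXiv:2109.02033.
- [FW] G. Freixas i Montplet, R. A. Wentworth, *Deligne pairings and families of rank one local systems on algebraic curves*, J. Differential Geom. 115 (2020). Numbering follows arXiv:1507.02920.
- [GH] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.
- [H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
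- [K] K. Kodaira, *Complex Manifolds and Deformation of Complex Structures*, Springer, 1986.
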